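\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the path measure of polarons without ultraviolet cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrating out the field in a polaron model leaves Feynman's measure on the paths of the particle. We show that this measure has an ultraviolet limit for every form factor, dispersion relation and coupling, and that the limit is either equivalent or singular to Wiener measure. It is equivalent precisely when the second-order counterterm suffices to renormalize the partition function. For bosons with quadratic dispersion this is decided by an explicit integral. In particular, we obtain a Feynman--Kac formula for the renormalized Bose polaron in three dimensions. Its path measures are singular to Wiener measure and, for different couplings, to each other.
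\end{abstract}

\section{Introduction}

A polaron is a quantum particle coupled linearly to a field of bosons. With an ultraviolet cutoff $\Lambda$, its Hamiltonian is
\begin{equation}\label{H}
 H_\Lambda=\tfrac12p^2+d\Gamma(\omega)+\sqrt\alpha\int_{|k|\le\Lambda}\big(\overline{v(k)}e^{ikx}a_k+v(k)e^{-ikx}a_k^*\big)\,dk ,
\end{equation}
where $\omega$ is the dispersion relation, $v$ the form factor and $\alpha\geq0$ the coupling constant. Feynman \cite{Fey} observed that the field can be integrated out. What remains is the measure $\mu_\Lambda=Z_\Lambda^{-1}e^{S_\Lambda}\,\PP$ on paths $X:[0,T]\to\R^d$, where $\PP$ is Wiener measure and
\begin{equation}\label{S}
 S_\Lambda(X)=\alpha\int_{|k|\le\Lambda}dk\,|v(k)|^2\iint_{0<s<t<T}e^{-\omega(k)(t-s)}\cos\big(k\cdot(X_t-X_s)\big)\,ds\,dt .
\end{equation}
Much of what is known about the energy and the effective mass of polarons comes from this measure \cite{DV,MV,BP,Sel,BMSV}.

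To our knowledge, the cutoff has so far been removed from $\mu_\Lambda$ only in cases where the density $e^{S_\Lambda}/Z_\Lambda$ converges. For the Fr\"ohlich model the action itself has a limit, and \cite{Pol} treats a class of form-bounded interactions containing it. For the Nelson model one first subtracts the second-order energy \cite{GHL,MM}. The operator theory reaches further. Lampart \cite{La20} renormalized the Bogoliubov--Fr\"ohlich Hamiltonian, which describes an impurity in a Bose--Einstein condensate, and he later covered all subcritical models in which particle and bosons have dispersions of equal growth \cite{La23}. The Bose polaron needs a second counterterm, of order $\alpha^2\log\Lambda$ \cite{GSRD,La20}. Its path integral is in use in physics \cite{Tem}, but we know of no construction of it without cutoff.

In this paper we construct $\mu=\lim_{\Lambda\to\infty}\mu_\Lambda$ with no assumption on the decay of $v$, and we determine its relation to $\PP$. Writing $\sim$ for equivalence and $\perp$ for singularity of measures, our main result is that
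\begin{align}
 \mu\sim\PP\quad&\text{if}\quad \sup_\Lambda\EE\,e^{S_\Lambda-\EE S_\Lambda}<\infty,\label{main1}\\
 \mu\perp\PP\quad&\text{otherwise}.\label{main2}
\end{align}
The constant $\EE S_\Lambda$ is, in essence, $T$ times the counterterm of Nelson \cite{Nel64}. A density thus exists exactly when Nelson's subtraction suffices, and $\mu$ never has both a regular and a singular part. To make the condition explicit, let
\begin{equation}\label{m}
 \eps(k):=\omega(k)+\tfrac12k^2,\qquad m(t):=\int_{|k|>1}\frac{k^2|v(k)|^2}{\eps(k)^2}\,e^{-t\eps(k)}\,dk .
\end{equation}
In every model, $m\notin L^2(0,\infty)$ implies $\mu\perp\PP$. If $\omega$ grows at least quadratically, then
\begin{equation}\label{main3}
 \mu\sim\PP\quad\Longleftrightarrow\quad m\in L^2(0,\infty),
\end{equation}
and for $m\in L^1\setminus L^2$ the measures belonging to different couplings are mutually singular. The Bose polaron has $m(t)\asymp t^{-1/2}$ as $t\to0$, so it lies just on the singular side.

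The criterion \eqref{main3} can be guessed by replacing the cosine in \eqref{S} with its Taylor polynomial of degree two. The measure then becomes Gaussian, with a kernel comparable to $m(|t-s|)$ acting on the velocities, and \eqref{main3} is the Hilbert--Schmidt condition of Feldman and H\'ajek \cite{Fel,Haj}. This replacement is not justified, and for slowly growing $\omega$ it gives the wrong answer. We use instead that $S_\Lambda$ is a positive combination of cosines, so that the inequalities of Ginibre \cite{Gin} and of Fr\"ohlich and Park \cite{FP} apply. The existence of $\mu$ is a quick consequence of them. The main work is the proof of \eqref{main2}, which requires a zero-one law and a bound on the lower tail of $S_\Lambda$ in terms of its upper tail.

The model for a dichotomy of this kind is Kakutani's theorem on product measures \cite{Kak}, and we follow it in working with Hellinger integrals. Singularity caused by renormalization is known for the Edwards polymer in three dimensions \cite{We80,We82} and for the $\Phi^4_3$ measure \cite{BG}. The Edwards polymer has the same scaling as the Bose polaron, with the opposite sign of the interaction. For directed polymers in a quenched Gaussian environment see \cite{COTX}. Other correlation inequalities have been applied to polarons whose pair potential is a mixture of Gaussians or quasi-concave \cite{BP,Sel,BMSV}. No such property is assumed here.

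Section~\ref{sec:cutoff} introduces the notation, and Section~\ref{sec:limit} constructs $\mu$. The dichotomy is Theorem~\ref{thm:dich} in Section~\ref{sec:dich}. Section~\ref{sec:quad} treats quadratic dispersion relations, and Section~\ref{sec:bose} applies the results to the Bose polaron. The correlation inequalities and some variance bounds are proved in two appendices.

\section{Path measure with cutoff and actions of positive type}\label{sec:cutoff}

We fix $d\ge1$ and $T>0$. Path space is $\{X\in C([0,T];\R^d):X_0=0\}$ with the uniform topology, and $\EE$ and $\|\cdot\|_p$ refer to Wiener measure $\PP$. For $h\in\hh:=L^2([0,T];\R^d)$ we write $X(h)=\int h\cdot dX$. When $h$ is a step function, $X(h)$ is a continuous function of the path. Our standing assumption is
\[
 (\mathrm H)\qquad \omega:\R^d\to[0,\infty)\text{ is measurable},\qquad v\in L^2_{\rm loc}(\R^d),\qquad \omega\text{ and }|v|\text{ are even}.
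\]
Then $S_\Lambda$ is bounded and continuous for $\Lambda<\infty$. We add a superscript $\alpha$ when the coupling matters.

Let $\CC$ be the cone of \emph{actions of positive type},
\[
 S=\int_\hh\cos X(h)\,J_S(dh),\qquad J_S\ge0,\qquad \int(1+\|h\|^2)\,J_S(dh)<\infty .
\]
An action always comes with its measure $J_S$, and $R\preceq S$ means $J_R\le J_S$. To $S\in\CC$ we associate the number and the trace class operator
\[
 \psi(S):=\log\EE e^S,\qquad A_S:=\int|h\rangle\langle h|\,J_S(dh)\ge0 .
\]
The symbols $\EE_S$, $\Var_S$ and $\Cov_S$ refer to the probability measure $e^{S-\psi(S)}\,\PP$.

The action \eqref{S} belongs to $\CC$. Its measure is the image of $\alpha|v(k)|^2e^{-\omega(k)(t-s)}dk\,ds\,dt$, $|k|\le\Lambda$, under $(k,s,t)\mapsto k1_{[s,t]}$. In particular $S_\Lambda\preceq S_{\Lambda'}$ for $\Lambda\le\Lambda'$.

By Lemma~\ref{lm:gin}, for $F,R,R'\in\CC$ with $R\preceq R'$ and for $h\in\hh$,
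\begin{align}
 \EE_R\cos X(h)&\le\EE_{R'}\cos X(h),\label{mono}\\
 \psi(R+F)-\psi(R)&\le\psi(R'+F)-\psi(R'),\label{super}\\
 \EE_R\,e^{X(h)}&\le e^{\|h\|^2/2},\qquad \EE_RX(h)^2\le\|h\|^2.\label{dom}
\end{align}

Whenever we speak of the operator $H_\Lambda$ we assume in addition that $\omega\in L^\infty_{\rm loc}$ and $v\omega^{-1/2}\in L^2_{\rm loc}$, which makes it self-adjoint and bounded below. We will need the standard Feynman--Kac formula with cutoff, see \cite{LHB,MM}. Let $\varphi,\varphi'\in L^2(\R^d)$, let $g,g'$ be bounded functions supported in $\{|k|\le\Lambda\}$, and let $e(g)$ denote the exponential vector in Fock space. Then
\begin{equation}\label{FK}
 \big\langle\varphi\otimes e(g),e^{-TH_\Lambda}\varphi'\otimes e(g')\big\rangle=Z_\Lambda\int\Phi\,d\mu_\Lambda ,
\end{equation}
where $Z_\Lambda=\EE e^{S_\Lambda}$ and, with $v_x(k):=e^{-ikx}v(k)$,
\begin{align*}
 \Phi(X)&:=\int\overline{\varphi(x)}\,\varphi'(x+X_T)\,e^{\langle g,e^{-T\omega}g'\rangle-\sqrt\alpha\,Y(x,X)}\,dx,\\
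 Y(x,X)&:=\int_0^T\Big(\langle g,e^{-t\omega}v_{x+X_t}\rangle+\langle v_{x+X_t},e^{-(T-t)\omega}g'\rangle\Big)dt .
\end{align*}
The function $\Phi$ is bounded, continuous and independent of $\Lambda$. For the unit vector $\Psi_0:=(2/\pi)^{d/4}e^{-x^2}\otimes e(0)$ on both sides we have $\Phi=e^{-|X_T|^2/2}$. Jensen's inequality and \eqref{dom} therefore give
\begin{equation}\label{Psi0}
 e^{-dT/2}Z_\Lambda\le\langle\Psi_0,e^{-TH_\Lambda}\Psi_0\rangle\le Z_\Lambda .
\end{equation}

Finally, note that the function $m$ in \eqref{m} satisfies $m(t+s)\le e^{-s/2}m(t)$. Hence $m\in L^p:=L^p(0,\infty)$ as soon as $m\in L^p(0,\delta)$ for some $\delta>0$, and $m\in L^2$ implies $m\in L^1$.

\section{Construction of the weak limit}\label{sec:limit}

\begin{theorem}\label{thm:limit}
Assume {\rm(H)}. Then $\mu_\Lambda$ converges weakly to a probability measure $\mu$ as $\Lambda\to\infty$, and $\int e^{X(h)}d\mu\le e^{\|h\|^2/2}$ for all step functions $h$.
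\end{theorem}

\begin{proof}
By \eqref{dom}, $\int|X_t-X_s|^4d\mu_\Lambda\le C|t-s|^2$ uniformly in $\Lambda$, so the family is tight. Each $\mu_\Lambda$ is invariant under $X\mapsto-X$. For a step function $h$ we thus have $\int e^{iX(h)}d\mu_\Lambda=\EE_{S_\Lambda}\cos X(h)$, which increases with $\Lambda$ by \eqref{mono}. All limit points therefore have the same finite-dimensional distributions. The bound \eqref{dom} passes to the limit by lower semicontinuity.
\end{proof}

\noindent\emph{Remark:} The theorem does not exclude a degenerate limit when the interaction is very singular. For the models of Sections~\ref{sec:quad} and~\ref{sec:bose} with $m\in L^1$, this is excluded by Theorem~\ref{thm:quad}(iii).

\section{Equivalence and singularity}\label{sec:dich}

Throughout this section we assume (H) and put
\[
 f_\Lambda:=e^{S_\Lambda-\psi(S_\Lambda)},\qquad a_\Lambda:=\EE f_\Lambda^{1/2},\qquad \Delta_\Lambda:=\psi(S_\Lambda)-\EE S_\Lambda=-\EE\log f_\Lambda\ge0 .
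\]
Theorem~\ref{thm:dich} rests on three lemmas. The first replaces the product structure in Kakutani's argument.

\begin{lemma}\label{lm:hell}
For $\Lambda\le\Lambda'<\infty$,
\[
 a_{\Lambda'}\le a_\Lambda\,\EE(f_\Lambda f_{\Lambda'})^{1/2}\qquad\text{and}\qquad\int f_\Lambda^{-1/2}\,d\mu\le a_\Lambda .
\]
\end{lemma}

\begin{proof}
Write $S=S_\Lambda$ and $S'=S_{\Lambda'}$, so that $\log a_\Lambda=\psi(S/2)-\psi(S)/2$. After taking logarithms the first inequality reads
\[
 \psi(S'/2)-\psi(S/2)\le\psi\big((S+S')/2\big)-\psi(S).
\]
This is \eqref{super} with $R=S/2$, $R'=S$ and $F=(S'-S)/2$.

Next we use \eqref{super} with $R=F=S/2$ and $R'=S'-S/2$. It gives
\[
 \log\int f_\Lambda^{-1/2}d\mu_{\Lambda'}=\tfrac12\psi(S)+\psi(S'-S/2)-\psi(S')\le\tfrac12\psi(S)+\psi(S/2)-\psi(S)=\log a_\Lambda .
\]
Since $f_\Lambda^{-1/2}$ is bounded and continuous, we may let $\Lambda'\to\infty$.
\end{proof}

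Let $\mathcal P$ be the closure in $L^1(\PP)$ of the set of functions $\int\cos X(h)\,\sigma(dh)$, with $\sigma$ a finite positive measure on $\hh$. A product of cosines is an average of cosines, so $e^S\in\mathcal P$ for all $S\in\CC$. The next lemma is a relative of Kallianpur's zero-one law for subgroups \cite{Kal}.

\begin{lemma}\label{lm:01}
If $G$ is an event with $1_G\in\mathcal P$, then $\PP(G)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(e_j)$ of $\hh$ and identify $X$ with the sequence $x=(X(e_j))_j$ of independent standard normal variables. Let $u_N:=\EE[1_G\,|\,x_1,\dots,x_N]$.

The conditional expectation of $\cos X(h)$ is a positive multiple of $\cos\sum_{j\le N}\langle h,e_j\rangle x_j$. Hence $u_N$ is a limit in $L^1_{\rm loc}(\R^N)$ of positive definite functions, and so it is positive definite in the integral sense. A bounded function with this property agrees almost everywhere with a continuous positive definite function \cite[Section~3.3]{Fol}, which we again call $u_N$. By Bochner's theorem there is a finite measure $\rho$ with
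\[
 d_N(x)^2:=1-u_N(x)=\big(1-u_N(0)\big)+\tfrac12\int|1-e^{i\xi\cdot x}|^2\rho(d\xi).
\]
Since $u_N(0)\le1$, the function $d_N\ge0$ is even and subadditive. For $y\in\R^M$ and $N\ge M$ this gives
\begin{equation}\label{sub}
 d_N(y)\le d_N(x+y)+d_N(x),\qquad |d_N(x+y)-d_N(x)|\le d_N(y).
\end{equation}
By martingale convergence, $d_N(x)\to1-1_G(x)$ almost surely. Translation by $y$ preserves null sets, so also $d_N(x+y)\to1-1_G(x+y)$ almost surely.

Suppose that $\PP(G)>0$. The translate of $\PP$ by $y$ tends to $\PP$ in total variation as $y\to0$. For small $y\in\R^M$ the set $G\cap(G-y)$ therefore has positive measure, and the first inequality in \eqref{sub} shows that $d_N(y)\to0$. The second one then gives $1_G(x+y)=1_G(x)$ almost surely. By iteration this holds for all $y\in\R^M$, and $M$ was arbitrary. So $G$ is a tail event up to a null set, and $\PP(G)=1$.
\end{proof}

\begin{lemma}\label{lm:tail}
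There is a universal constant $C$ such that for all $S\in\CC$, with $\tilde S:=S-\EE S$,
\[
 \|\tilde S\|_3\le C\|\tilde S_+\|_3 .
\]
\end{lemma}

\begin{proof}
Let $U,V$ be independent copies of $X/\sqrt2$. We realize $X$ as $U-V$. Let $s(U):=\EE[\tilde S\,|\,U]$ and
\[
 \Gamma:=\tilde S(U-V)-s(U)-s(V).
\]
With $c_h(U):=\cos U(h)-\EE\cos U(h)$, the addition formula for the cosine gives
\[
 \Gamma=\int\big(c_h(U)c_h(V)+\sin U(h)\sin V(h)\big)\,J_S(dh).
\]
Thus $\Gamma^3$ is a positive combination of products $\chi(U)\chi(V)$ with real $\chi$. Each of them has expectation $(\EE\chi(U))^2\ge0$. Hence $\EE\Gamma^3\ge0$, which means that $\|\Gamma_-\|_3\le\|\Gamma_+\|_3$.

The function $s(U)$ is obtained from $\tilde S$ by the Ornstein--Uhlenbeck operator with correlation $2^{-1/2}$. By Nelson's hypercontractivity theorem \cite{Nel73} this operator is a contraction from $L^2$ to $L^3$, so $\|s\|_3\le\|\tilde S\|_2$. It follows that
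\[
 \|\tilde S_-\|_3\le\|\Gamma_-\|_3+2\|\tilde S\|_2\le\|\Gamma_+\|_3+2\|\tilde S\|_2\le\|\tilde S_+\|_3+4\|\tilde S\|_2 ,
\]
and hence $\|\tilde S\|_3\le2\|\tilde S_+\|_3+4\|\tilde S\|_2$. By the inequalities of H\"older and Young,
\[
 4\|\tilde S\|_2\le4\|\tilde S\|_1^{1/4}\|\tilde S\|_3^{3/4}\le\tfrac12\|\tilde S\|_3+C\|\tilde S\|_1 .
\]
Finally $\|\tilde S\|_1=2\|\tilde S_+\|_1\le2\|\tilde S_+\|_3$, because $\EE\tilde S=0$.
\end{proof}

\begin{theorem}\label{thm:dich}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] If $\sup_\Lambda\Delta_\Lambda<\infty$, then $\mu\sim\PP$. Moreover, $S_\Lambda-\EE S_\Lambda$ converges in $L^2(\PP)$ to some $S_{\rm ren}$, and $\mu_\Lambda$ converges in total variation to $\mu=e^{S_{\rm ren}}\PP/\EE e^{S_{\rm ren}}$.
\item[(ii)] If $\sup_\Lambda\Delta_\Lambda=\infty$, then $\mu\perp\PP$, and $f_\Lambda\to0$ in $\PP$-probability.
\end{itemize}
\end{theorem}

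\begin{proof}
By Lemma~\ref{lm:hell} and Cauchy--Schwarz, $a_\Lambda$ decreases to a limit $a\ge0$.

Suppose first that $a=0$. Then $f_\Lambda\to0$ in probability. By Markov's inequality and Lemma~\ref{lm:hell},
\[
 \PP(f_\Lambda>1)\le a_\Lambda,\qquad\mu(f_\Lambda\le1)\le a_\Lambda ,
\]
so $\mu\perp\PP$. Jensen's inequality gives $a_\Lambda\ge e^{-\Delta_\Lambda/2}$, and therefore $\Delta_\Lambda\to\infty$.

It remains to show that $a>0$ implies both the hypothesis and the conclusions of (i). By Lemma~\ref{lm:hell}, for $\Lambda\le\Lambda'$,
\[
 \|f_\Lambda^{1/2}-f_{\Lambda'}^{1/2}\|_2^2\le2(1-a_{\Lambda'}/a_\Lambda),
\]
which tends to zero as $\Lambda\to\infty$. So $f_\Lambda\to f$ in $L^1(\PP)$ for some $f$, and $\mu=f\,\PP$.

For $0<\theta\le1$ we have $f_\Lambda^\theta\in\mathcal P$ and $|f_\Lambda^\theta-f^\theta|\le|f_\Lambda-f|^\theta$, so that $f^\theta\in\mathcal P$. Letting $\theta\to0$ we find that $1_{\{f>0\}}\in\mathcal P$. Since $\EE f=1$, Lemma~\ref{lm:01} shows that $f>0$ almost surely. Thus $\mu\sim\PP$, and $\log f_\Lambda$ converges in probability to the finite random variable $\log f$.

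Now let $\tilde S_\Lambda:=S_\Lambda-\EE S_\Lambda=\Delta_\Lambda+\log f_\Lambda$. From $(\log f_\Lambda)_+^3\le6f_\Lambda$ and Lemma~\ref{lm:tail} we obtain
\begin{equation}\label{L3}
 \|\tilde S_\Lambda\|_3\le C(\Delta_\Lambda+2).
\end{equation}
Suppose that $\Delta_\Lambda\to\infty$ along some sequence of cutoffs, which necessarily tends to infinity. Along this sequence $\tilde S_\Lambda/\Delta_\Lambda$ tends to $1$ in probability, and it is uniformly integrable by \eqref{L3}. This is impossible because its mean is zero. Hence $\Delta_\Lambda$ is bounded.

By \eqref{L3}, $\log f_\Lambda$ is then bounded in $L^3$, and so it converges in $L^2$. The same follows for $\tilde S_\Lambda=\log f_\Lambda-\EE\log f_\Lambda$, whose limit is $\log f$ up to a constant.
\end{proof}

The first corollary translates the criterion into a statement on the Hamiltonian. Nelson's counterterm is $E_\Lambda:=\alpha\int_{|k|\le\Lambda}|v|^2\eps^{-1}dk$.

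\begin{corollary}\label{cor:nelson}
Suppose that $H_\Lambda$ is defined and that $\int_{|k|>1}|v|^2\eps^{-2}dk<\infty$. Then $\mu\sim\PP$ if and only if
\[
 \sup_\Lambda\langle\Psi_0,e^{-T(H_\Lambda+E_\Lambda)}\Psi_0\rangle<\infty .
\]
\end{corollary}

\begin{proof}
We have $TE_\Lambda-\EE S_\Lambda=\alpha\int_{|k|\le\Lambda}|v|^2\eps^{-2}(1-e^{-T\eps})\,dk$, which is bounded. The claim follows from \eqref{Psi0} and Theorem~\ref{thm:dich}.
\end{proof}

In particular, $\mu\sim\PP$ whenever $H_\Lambda+E_\Lambda$ is bounded below uniformly in $\Lambda$. Such a bound holds for the class of models in \cite[Lemma~3.1]{GW}, whose main ultraviolet condition is the integrability of $|v|^2k^{-2}\omega^{-1/2}$ at infinity. This class contains the Nelson model, for which the existence of a density is known from \cite{GHL,MM}.

\begin{corollary}\label{cor:sing}
Assume {\rm(H)} and $\alpha>0$. If $m\notin L^2$, then $\mu\perp\PP$.
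\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dich} it suffices to show that the variance of $S_\Lambda$ under $\PP$ diverges. With $J=J_{S_\Lambda}$, this variance equals
\[
 \iint e^{-(\|g\|^2+\|h\|^2)/2}\big(\cosh\langle g,h\rangle-1\big)\,J(dg)J(dh)\ \ge\ \tfrac12\|B\|_\HS^2 ,
\]
where $B:=\int e^{-\|h\|^2/2}|h\rangle\langle h|\,J(dh)$. The kernel of $B$ is a $d\times d$ matrix. For $T/4\le r\le r'\le3T/4$ its trace is
\begin{align*}
 \tr B(r,r')&=\alpha\int_{|k|\le\Lambda}dk\,k^2|v|^2\int_0^rds\int_{r'}^Tdt\,e^{-\eps(t-s)}\\
 &\ge\alpha(1-e^{-T/8})^2\int_{1<|k|\le\Lambda}k^2|v|^2\eps^{-2}e^{-\eps(r'-r)}dk .
\end{align*}
The last integral increases to $m(r'-r)$. Since $\|B\|_\HS^2\ge d^{-1}\iint(\tr B(r,r'))^2dr\,dr'$, the claim follows by monotone convergence.
\end{proof}

\noindent\emph{Remark:} The converse of Corollary~\ref{cor:sing} fails if $\omega$ grows slowly. Take $d=3$, $\omega\equiv1$ and $|v(k)|^2=|k|^{b-3}$ with $2<b<3$. Then $m\in L^2$ and $\EE S_\Lambda=O(\Lambda^{b-2})$. But $S_\Lambda\ge c\Lambda^b$ on the event $\sup_t|X_t|\le1/(2\Lambda)$, whose probability is at least $e^{-C\Lambda^2}$ for large $\Lambda$. So $\Delta_\Lambda\to\infty$ and $\mu\perp\PP$. For such dispersion relations we do not give an explicit integral test equivalent to \eqref{main1}.

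\section{Bosons with quadratic dispersion}\label{sec:quad}

We now add the assumption
\[
 (\mathrm Q)\qquad \omega(k)\ge ck^2\ \text{ for some $c>0$ and all large }|k| .
\]
Then there is a $\kappa\in(0,1]$ such that $\omega\ge\kappa\eps$ for $|k|>K$, whenever $K\ge1$ is large enough.

Let $S_{K,\Lambda}:=S_\Lambda-S_K$. This is the action belonging to the form factor $v1_{|k|>K}$, and we denote its limit measure by $\nu$. Since $S_K$ is bounded and continuous, $\mu$ is a multiple of $e^{S_K}\nu$, and hence $\mu\sim\nu$. Let $m_K$ be given by \eqref{m} with the integral restricted to $|k|>K$. The difference $m-m_K$ is bounded and decays exponentially.

The operator $A=A_{S_{K,\Lambda}}$ has a symmetric kernel whose values are positive semidefinite matrices. For $r\le r'$,
\begin{equation}\label{kernel}
 \tr A(r,r')=\alpha\int_{K<|k|\le\Lambda}dk\,k^2|v|^2\int_0^rds\int_{r'}^Tdt\,e^{-\omega(t-s)}\le\frac{\alpha}{\kappa^2}\,m_K\big(\kappa(r'-r)\big).
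\end{equation}
Using the Schur test for the first bound, we obtain
\begin{equation}\label{Abounds}
 \|A\|\le\frac{2\alpha}{\kappa^3}\int_0^\infty m_K\,dt,\qquad \|A\|_\HS^2\le\frac{2T\alpha^2}{\kappa^5}\int_0^\infty m_K^2\,dt .
\end{equation}
If $m\in L^1$, then $\int m_K\,dt\to0$ as $K\to\infty$. In that case we can fix $K$ so that
\begin{equation}\label{small}
 \|A_R\|\le1/200\qquad\text{for all }\Lambda\ge K\text{ and all }R\preceq S_{K,\Lambda},
\end{equation}
which is the hypothesis of Lemma~\ref{lm:var}.

\begin{theorem}\label{thm:quad}
Assume {\rm(H)} and {\rm(Q)}.
\begin{itemize}
\item[(i)] For $\alpha>0$, we have $\mu^\alpha\sim\PP$ if $m\in L^2$, and $\mu^\alpha\perp\PP$ otherwise.
\item[(ii)] If $m\in L^1\setminus L^2$, then the measures $\mu^\alpha$, $\alpha\ge0$, are mutually singular. This remains true after restriction to the increments of $X$ in any interval $I\subset[0,T]$ of positive length.
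\item[(iii)] If $m\in L^1$ and $0\le t<T$, then under $\mu^\alpha$ the process $\big(\tau^{-1/2}(X_{t+\tau s}-X_t)\big)_{0\le s\le1}$ converges in law to standard Brownian motion as $\tau\to0$. Moreover, $\sum_j|X_{t_{j+1}}-X_{t_j}|^2\to dT$ in $L^2(\mu^\alpha)$ as the mesh of the partition $(t_j)$ of $[0,T]$ tends to zero.
\end{itemize}
\end{theorem}

\begin{proof}
(i) In view of Corollary~\ref{cor:sing} we may assume that $m\in L^2$. Choose $K$ as in \eqref{small} and let $S=S_{K,\Lambda}$. By Taylor's formula and Lemma~\ref{lm:var}(a),
\[
 \psi(S)-\EE S=\int_0^1(1-\theta)\Var_{\theta S}(S)\,d\theta\le2\|A_S\|_\HS^2 .
\]
By \eqref{Abounds} this is bounded in $\Lambda$. Theorem~\ref{thm:dich} gives $\nu\sim\PP$, and hence $\mu\sim\PP$.

(ii) Let $0\le\alpha'<\alpha$ and let $\tau$ be the length of $I$. Choose $K$ so that \eqref{small} holds for the coupling $\alpha$, and so that $\eps(k)\ge1/(2\tau)$ for $|k|>K$. Let $F=F_\Lambda\in\CC$ be the part of $S^{\alpha-\alpha'}_{K,\Lambda}$ that comes from the triples $(k,s,t)$ with
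\[
 [s,t]\subset I,\qquad t-s\le1/(2\eps(k)).
\]
Then $F$ is bounded and continuous, and it depends only on the increments in $I$. The vectors $h=k1_{[s,t]}$ occurring in $F$ satisfy $\|h\|^2=k^2(t-s)\le1$.

We first show that
\begin{equation}\label{AF}
 \|A_F\|_\HS\to\infty\qquad(\Lambda\to\infty).
\end{equation}
Let $I'$ be the middle half of $I$, and let $r\le r'$ be points of $I'$ with $r'-r\le1/(4\eps(k))$. All $s\le r$ and $t\ge r'$ within distance $1/(8\eps(k))$ of $r$ and $r'$, respectively, occur in $F$, and for them $e^{-\omega(k)(t-s)}\ge e^{-1/2}$. With $\sigma(dk):=k^2|v|^2\eps^{-2}1_{K<|k|\le\Lambda}\,dk$ it follows that
\[
 \tr A_F(r,r')\ge c\,\sigma\big\{k:\ 4\eps(k)|r-r'|\le1\big\}\qquad(r,r'\in I').
\]
For $\delta\le\tau/2$ the set of $(r,r')\in I'\times I'$ with $|r-r'|\le\delta$ has area at least $\delta\tau/2$. Squaring and integrating, we obtain
\[
 \|A_F\|_\HS^2\ge c'\iint\frac{\sigma(dk)\,\sigma(dl)}{\eps(k)+\eps(l)} ,
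\]
with $c'>0$ independent of $\Lambda$. The double integral increases to $\int_0^\infty m_K^2\,dt=\infty$, which proves \eqref{AF}.

For $\Lambda'\ge\Lambda$ let $R:=S^{\alpha'}_{K,\Lambda'}$ and $R':=S^\alpha_{K,\Lambda'}$. Then $R+F\preceq R'$, and \eqref{super} gives
\[
 \log\EE_{R'}e^{-F/2}=\psi(R'-F/2)-\psi(R')\le\psi(R+F/2)-\psi(R+F).
\]
Therefore, by \eqref{small} and Lemma~\ref{lm:var}(b),
\begin{align*}
 \log\big(\EE_Re^{F/2}\cdot\EE_{R'}e^{-F/2}\big)&\le2\psi(R+F/2)-\psi(R)-\psi(R+F)\\
 &=-\int_0^1\min\{\theta,1-\theta\}\Var_{R+\theta F}(F)\,d\theta\le-\tfrac1{48}\|A_F\|_\HS^2 .
\end{align*}
Letting $\Lambda'\to\infty$ we arrive at
\[
 \int e^{F/2}d\nu^{\alpha'}\cdot\int e^{-F/2}d\nu^{\alpha}\le\delta_\Lambda^2,\qquad\delta_\Lambda:=e^{-\|A_F\|_\HS^2/96}.
\]
Choose $b\in\R$ so that the two factors become equal when $F$ is replaced by $F-b$. Markov's inequality then gives $\nu^{\alpha'}(F>b)\le\delta_\Lambda$ and $\nu^\alpha(F\le b)\le\delta_\Lambda$. By \eqref{AF}, $\delta_\Lambda\to0$. So $\nu^\alpha$ and $\nu^{\alpha'}$ are mutually singular on the increments in $I$, and the same holds for the equivalent measures $\mu^\alpha$ and $\mu^{\alpha'}$.

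(iii) The kernel of $A_{S_K}$ is bounded. Together with \eqref{kernel}, this shows that the kernel of $A_{S_\Lambda}$ is bounded by $w(|r-r'|)$, where $w$ is decreasing, integrable on $[0,T]$ and independent of $\Lambda$. Let $h$ be a step function whose support has measure at most $\tau$. By the Schur test,
\[
 \langle h,A_{S_\Lambda}h\rangle\le\eta(\tau)\|h\|^2,\qquad\eta(\tau):=2\int_0^\tau w(t)\,dt\to0\quad(\tau\to0).
\]
Lemma~\ref{lm:ibp} then gives, in the limit $\Lambda\to\infty$,
\begin{equation}\label{char}
 \Big|\int e^{iX(h)}d\mu^\alpha-e^{-\|h\|^2/2}\Big|\le\eta(\tau)^{1/2}\|h\| .
\end{equation}
This proves convergence of the finite-dimensional distributions of the rescaled process. Tightness follows from the bound in Theorem~\ref{thm:limit}.

Now let $Y_j:=(t_{j+1}-t_j)^{-1/2}(X_{t_{j+1}}-X_{t_j})$. By \eqref{char}, the law of $(Y_i,Y_j)$ tends to the standard normal law as the mesh tends to zero, uniformly in $i\ne j$. By Theorem~\ref{thm:limit} the $Y_j$ have uniformly bounded exponential moments. Hence $\int(|Y_i|^2-d)(|Y_j|^2-d)\,d\mu^\alpha$ tends to zero uniformly in $i\neq j$, and it is bounded for $i=j$. It follows that $\sum_j(t_{j+1}-t_j)(|Y_j|^2-d)\to0$ in $L^2(\mu^\alpha)$.
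\end{proof}

\noindent\emph{Remark:} If $\omega(k)\asymp k^2$ and $|v(k)|^2\asymp|k|^{b-d}$ at infinity, with $b>2$, then $m(t)\asymp t^{1-b/2}$ as $t\to0$. The path measure is thus equivalent to $\PP$ if and only if $b<3$. Parts (ii) and (iii) apply for $3\le b<4$, which is the rest of the subcritical range of \cite{La23}.

\section{The Bose polaron in three dimensions}\label{sec:bose}

The Bogoliubov--Fr\"ohlich Hamiltonian is \eqref{H} with $d=3$ and
\[
 \omega(k)=c|k|\sqrt{1+\xi^2k^2/2},\qquad v(k)=(2\pi)^{-3/2}\Big(\frac{\xi^2k^2}{2+\xi^2k^2}\Big)^{1/4}.
\]
Here $c>0$ is the speed of sound, $\xi>0$ is the healing length, and the units are such that the impurity has mass one. Assumptions (H) and (Q) hold, $v/\omega\in L^2(\R^3)$, and $m(t)\asymp t^{-1/2}$ as $t\to0$.

We use the main theorem of \cite{La20}: for every $\alpha>0$ there are numbers $E'_\Lambda$ and a self-adjoint, semibounded operator $H_{\rm ren}$ such that $H_\Lambda+E_\Lambda'\to H_{\rm ren}$ in the norm resolvent sense.

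\begin{theorem}\label{thm:bose}
For the Bogoliubov--Fr\"ohlich model with any $\alpha>0$ and $T>0$, the limit $z_T:=\lim_{\Lambda\to\infty}e^{-TE'_\Lambda}Z_\Lambda$ exists in $(0,\infty)$. For $\varphi,\varphi'\in L^2(\R^3)$ and bounded, compactly supported $g,g'$,
\begin{equation}\label{FKren}
 \big\langle\varphi\otimes e(g),e^{-TH_{\rm ren}}\varphi'\otimes e(g')\big\rangle=z_T\int\Phi\,d\mu^\alpha ,
\end{equation}
with $\Phi$ as in \eqref{FK}. The measure $\mu^\alpha$ has the small-scale limit and the quadratic variation of Brownian motion. On every time interval it is singular to Wiener measure and to each $\mu^{\alpha'}$ with $\alpha'\ne\alpha$.
\end{theorem}

\begin{proof}
The statements on $\mu^\alpha$ follow from Theorem~\ref{thm:quad}, because $m\in L^1\setminus L^2$.

For the rest we display the dependence on $T$. In the action for $[0,2T]$, the pairs with $s<T<t$ contribute at most $\alpha\|v/\omega\|^2$. Brownian increments are independent, so
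\[
 Z_\Lambda(2T)\le e^{\alpha\|v/\omega\|^2}Z_\Lambda(T)^2 .
\]
Let $\rho_\Lambda$ be the spectral measure of $H_\Lambda+E'_\Lambda$ in the state $\Psi_0$, and let $y_\Lambda(T):=\int e^{-T\lambda}\rho_\Lambda(d\lambda)$. By \eqref{Psi0}, $y_\Lambda(2T)\le C_T\,y_\Lambda(T)^2$ with $C_T$ independent of $\Lambda$. The Paley--Zygmund inequality gives
\[
 \rho_\Lambda\big\{\lambda:\ e^{-T\lambda}\ge\tfrac12y_\Lambda(T)\big\}\ge\frac1{4C_T}.
\]
Resolvent convergence implies that $\rho_\Lambda$ converges weakly to a probability measure, so no mass escapes to $-\infty$. Hence $y_\Lambda(T)$ stays bounded as $\Lambda\to\infty$, and by \eqref{Psi0} so does $e^{-TE'_\Lambda}Z_\Lambda(T)$. This holds for every $T>0$.

Let $\Psi$ be a linear combination of vectors $\varphi\otimes e(g)$. By \eqref{FK}, $\langle\Psi,e^{-2T(H_\Lambda+E'_\Lambda)}\Psi\rangle$ stays bounded. The function $e^{-T\lambda}$ is therefore uniformly integrable with respect to the spectral measures of $\Psi$, and
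\[
 \langle\Psi,e^{-T(H_\Lambda+E'_\Lambda)}\Psi\rangle\to\langle\Psi,e^{-TH_{\rm ren}}\Psi\rangle .
\]
On the other hand, $\int\Phi\,d\mu_\Lambda\to\int\Phi\,d\mu$ by Theorem~\ref{thm:limit}. For $\Psi=\Psi_0$ both limits are strictly positive, which proves the claim on $z_T$. Equation \eqref{FKren} follows from \eqref{FK} by polarization.
\end{proof}

The vectors in \eqref{FKren} form a total set, so this formula determines the semigroup. In contrast to the Nelson model, the limit cannot be taken under the Wiener integral. By Theorem~\ref{thm:dich}(ii), the renormalized weight $e^{S_\Lambda-TE'_\Lambda}$ tends to zero in probability, although its mean tends to $z_T>0$.

\appendix

\section{Correlation inequalities}

The inequalities in this appendix are due to Ginibre \cite{Gin} and, for Gaussian reference measures, to Fr\"ohlich and Park \cite{FP}. We include their short proofs in the form needed above.

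\begin{lemma}\label{lm:gin}
For $S\in\CC$ and $g,h\in\hh$ we have $\Cov_S(\cos X(g),\cos X(h))\ge0$. Moreover, \eqref{mono}, \eqref{super} and \eqref{dom} hold.
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. Under $\PP\otimes\PP$ the processes $U=(X+X')/2$ and $V=(X-X')/2$ are independent and have the same law, and
\begin{align*}
 \cos X(h)+\cos X'(h)&=2\cos U(h)\cos V(h),\\
 \cos X(h)-\cos X'(h)&=-2\sin U(h)\sin V(h).
\end{align*}
The covariance is therefore a positive multiple of
\[
 \EE\Big[\sin U(g)\sin U(h)\,\sin V(g)\sin V(h)\,\exp\Big(2\int\cos U(l)\cos V(l)\,J_S(dl)\Big)\Big].
\]
Expanding the exponential gives a positive combination of terms $\EE[\chi(U)\chi(V)]=(\EE\chi(U))^2$. This proves the first claim.

For $F\in\CC$ it follows that $\frac{d}{d\theta}\EE_{R+\theta(R'-R)}F\ge0$ on $[0,1]$, so $\EE_RF\le\EE_{R'}F$. This contains \eqref{mono}. It also gives \eqref{super}, because $\psi(R+F)-\psi(R)=\int_0^1\EE_{R+\theta F}F\,d\theta$.

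Finally, $e^R=\int\cos X(g)\,\sigma(dg)$ with a finite measure $\sigma\ge0$, and
\[
 \EE\big[e^{X(h)}\cos X(g)\big]=e^{(\|h\|^2-\|g\|^2)/2}\cos\langle g,h\rangle\le e^{\|h\|^2/2}\,\EE\cos X(g).
\]
Integrating against $\sigma$ proves the first bound in \eqref{dom}. The second follows by expanding the first to second order in $h$.
\end{proof}

\section{Variance bounds}

It suffices to prove the two lemmas below when the measures $J_R$ and $J_F$ are carried by a finite-dimensional subspace. Indeed, let $\Pi_n\uparrow1$ be orthogonal projections of finite rank and replace each measure by its image under $\Pi_n$. The resulting actions are uniformly bounded and converge in $L^2(\PP)$. The operators $\Pi_nA\Pi_n$ have norm at most $\|A\|$ and converge to $A$ in Hilbert--Schmidt norm.

We may thus regard $X=x$ as a standard normal vector in $\R^N$. The actions are then $C^2$ functions with bounded derivatives,
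\[
 \nabla^2R(x)=-\int|h\rangle\langle h|\cos(h\cdot x)\,J_R(dh),\qquad -A_R\le\nabla^2R\le A_R ,
\]
and integration by parts takes the form
\begin{equation}\label{ibp}
 \EE_R\big[(h\cdot x-\partial_hR)\,\Phi\big]=\EE_R\,\partial_h\Phi .
\end{equation}

\begin{lemma}\label{lm:ibp}
For $R\in\CC$ and $h\in\hh$,
\[
 \big|\EE_Re^{iX(h)}-e^{-\|h\|^2/2}\big|\le\langle h,A_Rh\rangle^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $q:=h\cdot x-\partial_hR$. By \eqref{ibp}, $\EE_R[q\,h\cdot x]=\|h\|^2$ and $\EE_Rq^2=\|h\|^2-\EE_R\partial_h^2R$. Together with \eqref{dom} this gives
\begin{equation}\label{score}
 \EE_R(\partial_hR)^2=\EE_R(h\cdot x)^2-2\|h\|^2+\EE_Rq^2\le\langle h,A_Rh\rangle .
\end{equation}
By \eqref{ibp} again, $\phi(\lambda):=\EE_Re^{i\lambda h\cdot x}$ satisfies
\[
 \phi'(\lambda)+\lambda\|h\|^2\phi(\lambda)=i\,\EE_R\big[e^{i\lambda h\cdot x}\partial_hR\big].
\]
We integrate this equation over $[0,1]$ and bound its right-hand side using \eqref{score}.
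\end{proof}

\begin{lemma}\label{lm:var}
Let $R,F\in\CC$ with $\|A_R\|\le1/200$.
\begin{itemize}
\item[(a)] $\Var_R(F)\le4\|A_F\|_\HS^2$.
\item[(b)] If $J_F$ is carried by the unit ball of $\hh$, then $\Var_R(F)\ge\frac1{12}\|A_F\|_\HS^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A:=A_F$. The Hessian of $x^2/2-R$ is at least $1/2$, so the Brascamp--Lieb inequality \cite{BL} gives $\Var_R(\Phi)\le2\,\EE_R|\nabla\Phi|^2$. The partial derivatives of $F$ are odd and hence have mean zero. Moreover,
\[
 \|\nabla^2F\|_\HS^2\le\iint\langle g,h\rangle^2J_F(dg)J_F(dh)=\|A\|_\HS^2 .
\]
Applying the inequality to each partial derivative we get
\begin{equation}\label{grad}
 \EE_R|\nabla F|^2\le2\|A\|_\HS^2 .
\end{equation}
Applying it once more, to $F$, proves (a).

For (b) we test $F$ against $Q:=Ax\cdot(x-\nabla R)-\tr A$. By \eqref{ibp}, $\EE_R[Q\Phi]=\EE_R[Ax\cdot\nabla\Phi]$. In particular $\EE_RQ=0$. A second integration by parts and \eqref{dom} give
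\[
 \EE_RQ^2=\tr A^2+\EE_R\big[Ax\cdot(1-\nabla^2R)Ax\big]\le3\|A\|_\HS^2 .
\]
Again by \eqref{ibp},
\[
 \Cov_R(F,Q)=\EE_R[x\cdot A\nabla F]=\EE_R\tr(A\nabla^2F)+\EE_R[A\nabla R\cdot\nabla F].
\]
By \eqref{mono}, $\EE_R\cos(h\cdot x)\ge e^{-1/2}$ for $\|h\|\le1$. The first term on the right thus satisfies
\[
 \EE_R\tr(A\nabla^2F)=-\int\langle h,Ah\rangle\,\EE_R\cos(h\cdot x)\,J_F(dh)\le-e^{-1/2}\|A\|_\HS^2 .
\]
By \eqref{score}, $\EE_R|A\nabla R|^2\le\|A\|_\HS^2/200$. Together with \eqref{grad} this bounds the second term in absolute value by $\|A\|_\HS^2/10$. Hence $|\Cov_R(F,Q)|\ge\frac12\|A\|_\HS^2$, and (b) follows by Cauchy--Schwarz.
\end{proof}

\end{document}
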